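\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
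\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\img}{img}

\title{Linear Reversible Circuits on a Line in Depth $4n+o(n)$\\[4pt]
\large A Two-Flag Viewpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear reversible circuit computes an invertible matrix over $\FF_2$ by repeatedly adding one wire to another. When the $n$ wires lie on a line and only neighbors interact, Kutin, Moulton and Smithline showed in 2007 that depth $5n$ always suffices. Whether the constant $5$ can be lowered has remained open. In this paper, we show that depth $4n+o(n)$ suffices for every matrix, with no additional wires. The circuit is built in two passes. The first leaves behind a triangular factor and forces that factor into general position at no leading-order cost. The second removes such a factor with two layers of gates per elimination step, where the earlier construction needs three. The circuit can be found in randomized polynomial time.
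\end{abstract}

\section{Introduction}\label{sec:intro}

Gaussian elimination writes an invertible matrix over $\FF_2$ as a product of row additions. In a reversible or quantum computer a row addition is a CNOT gate, and gates on disjoint wires can run at the same time. The running time of the resulting circuit is its number of parallel layers, or {\em depth}. Hardware usually permits gates only between nearby wires, and the basic model of this restriction is a line. We are thus led to a question about matrix factorization: how many layers of additions between adjacent rows are needed to produce every matrix in $\mathrm{GL}_n(\FF_2)$? The answer has been known since 2007 to lie between $2n+1$ and $5n$ \cite{KMS}. In this paper, we lower the leading constant of the upper bound from $5$ to $4$.

\subsection{Contributions and Related Work}

The paper makes three contributions:
\begin{enumerate}
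\item A nearest-neighbor CNOT circuit of depth $(4+o(1))n$ on $n$ wires for every matrix in $\mathrm{GL}_n(\FF_2)$ (Theorem~\ref{thm:main}), and an algorithm that finds it.
\item A way to remove a triangular factor in general position in depth about $2n$, by enforcing triangularity at only a few places along the line.
\item A way to put the triangular factor left by a first elimination pass in general position, for every input, at an additional depth of $o(n)$.
\end{enumerate}
The bound is asymptotic, and we do not determine the optimal constant.

Kutin, Moulton and Smithline \cite{KMS} proved that reversing $n\ge3$ wires needs depth at least $2n+1$, and that every matrix has depth at most $5n$. They run a sorting network twice. The first run reaches a triangular matrix with two layers per round, and the second clears it with three layers per round. Goubault de Brugi\`ere and Martiel \cite{GM} gave a block version which does better on architectures with more connections than a line, such as grids. The construction of \cite{KMS} also underlies the depth $7n-4$ for Clifford operations due to Maslov and Yang \cite{MY}. A recent preprint \cite{Shallow} reduces the Clifford depth to $6n$, and lists $5n$ as the best known bound for CNOT circuits.

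Our two passes resemble the treatment of type A quiver representations by Carlsson, Dwaraknath and Nelson \cite{CDN}. They sweep along a chain of linear maps, factor each map around a pivot matrix, and hand triangular factors on to its neighbors. Only the shape of such a factor matters until a later sweep removes it. We work along a chain of circuit layers, and at two scales. Inside a block of wires we let unwanted factors accumulate freely, and we maintain a triangular shape only between blocks. Their $LQU$ factorization supplies the pivots that this requires.

Several other ingredients have precedents. Elimination that preserves a triangular shape when certain minors are nonzero is Neville elimination \cite{GP}, and the minors are of the kind studied by Berenstein, Fomin and Zelevinsky \cite{BFZ}. Our rule for keeping a basis adapted to one flag while moving another is a block form of the rule behind the parametrizations of Marsh and Rietsch \cite{MR}. Sorting blocks by merging and splitting is due to Baudet and Stevenson \cite{BS}. Over $\FF_2$ the relevant minors vanish often, and for some inputs the corresponding submatrices have corank proportional to $n$. Most of our work goes into these two difficulties.

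\subsection{Outline}

Section~\ref{sec:prelim} describes circuits in terms of two flags and sets up sorting and scheduling. Section~\ref{sec:alg} builds three local operations, assembles them into two passes, and proves the depth bound. Section~\ref{sec:app} records two consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebra and Notation}

All vector spaces are over $\FF_2$ and are written in calligraphic font, with $\cV=\FF_2^n$. We write $\langle\cdot\rangle$ for a span, and $M_k$ for the leading $k\times k$ submatrix of a matrix $M$.

\paragraph{Pivot Matrices}
A {\em pivot matrix} has at most one nonzero entry in each row and each column. Every square matrix factors as $M=LQU$, where $Q$ is a pivot matrix and $L$ and $U$ are invertible lower and upper triangular matrices \cite{CDN}. Then $M_k=L_kQ_kU_k$, so $M_k$ and $Q_k$ have equal rank.

A {\em flag} is a chain of subspaces, called its {\em members}. A basis is {\em adapted} to a flag if each member is spanned by part of the basis. Factoring a change of basis matrix as $LQU$ gives the classical fact that any two flags have a common adapted basis.

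\paragraph{Blocks}
Fix an integer $p\ge2$, let $n$ be sufficiently large, and put
\[
K=p^2,\qquad s=\lfloor\sqrt{n/K}\rfloor,\qquad \kappa=s^2,\qquad w=p\kappa,\qquad r=n-K\kappa .
\]
Let $m_i=i\kappa$ for $0\le i<K$, and let $m_K=n$. Cutting the line after the wires $m_i$ gives $K$ {\em small blocks} of $\kappa$ wires. Cutting it only after the wires $m_{ip}$ gives $p$ {\em large blocks} of $w$ wires. In both cases the last block has $r=O(\sqrt n)$ extra wires.

\paragraph{Close Subspaces}
Throughout, $o(n)$ denotes a quantity bounded by a function of $n$ and $p$ alone, whose ratio to $n$ tends to zero for fixed $p$. Subspaces are {\em close}, written $\cX\approx\cY$, if $\dim(\cX+\cY)-\dim(\cX\cap\cY)=o(n)$. Closeness is transitive, and is preserved by sums and intersections. Nested subspaces are close when their dimensions differ by $o(n)$. These facts will be used a number of times that depends only on $p$.

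\subsection{Circuits and Flags}

At any time wire $m$ holds a linear form $e_m\in\cV$ in the inputs, and the {\em frame} $(e_1,\dots,e_n)$ is a basis of $\cV$. {\em Bond} $m$ joins wires $m$ and $m+1$. A {\em gate} on this bond adds one of $e_m,e_{m+1}$ to the other, and a {\em layer} is a set of gates on disjoint wires. A circuit computes the matrix $A$ if it takes the standard basis to the rows $(t_1,\dots,t_n)$ of $A$. We use the following result for small groups of wires.

\begin{theorem}[\cite{KMS}]\label{thm:kms}
On $q$ consecutive wires, any frame can be taken to any other frame with the same span by a circuit of depth at most $5q$, which can be found in polynomial time.
\end{theorem}

The {\em left} and {\em right members} of a frame at bond $m$ are
\[
\cL_m=\langle e_1,\dots,e_m\rangle,\qquad \cR_m=\langle e_{m+1},\dots,e_n\rangle .
\]
A gate on bond $m$ exchanges one dimension of $\cL_m$ or of $\cR_m$, and changes no other member. A {\em window} is a set of consecutive wires. We use the same notation inside the span $\cU$ of a window. We also identify $\cU$ with the quotient of the two left members at the ends of the window, and likewise for the right members.

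\begin{proposition}\label{prop:move}
Each of the following can be done with at most two gates on bond $m$.
\begin{enumerate}
\item[(a)] Replace $\cL_m$ by any subspace of the same dimension between $\cL_{m-1}$ and $\cL_{m+1}$. If that subspace is a complement of $\cR_m$, then $\cR_m$ can be kept unchanged.
\item[(b)] Replace $\cR_m$ by any subspace of the same dimension between $\cR_{m+1}$ and $\cR_{m-1}$, in such a way that $\cL_m$ changes.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(x,y)=(e_m,e_{m+1})$. The pairs $(x+y,\,y)$, $(y,\,x+y)$ and $(x+y,\,x)$ are reached with one, two and two gates. Their second entries run through the nonzero vectors of $\langle x,y\rangle$, and none has first entry $x$. This proves (b). For (a), use $(x,y)$, $(x+y,\,y)$ or $(y,\,x+y)$. The first two preserve $\cR_m$. The third puts $y\in\cR_m$ in the new left member, so it is never needed for a complement of $\cR_m$.
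\end{proof}

We call either operation a {\em move}, and allot it two layers.

\subsection{Sorting Flags}

The {\em rectangle} on $q$ wires with {\em apex} $a$ consists of moves $(i,j)$, for $1\le i\le a$ and $1\le j\le q-a$. Move $(i,j)$ acts on bond $q-a+i-j$, in layers $2(i+j-1)-1$ and $2(i+j-1)$. A rectangle with $q=2a$ is a {\em diamond}.

Let $\cX(i,j)$ be the left member produced by move $(i,j)$. Let $\cX(i,0)$ and $\cX(0,j)$ be the initial left members at bonds $q-a+i$ and $q-a-j$. Move $(i,j)$ then replaces $\cX(i-1,j-1)$ by $\cX(i,j)$, and both lie between $\cX(i-1,j)$ and $\cX(i,j-1)$. At the end, the left members are $\cX(i,q-a)$ at bond $i$ and $\cX(a,j)$ at bond $q-j$.

\begin{proposition}\label{prop:rect}
The moves of a rectangle can be chosen so that $\cL_a$ ends as any prescribed subspace of dimension $a$. Alternatively, moves of type (b) can be chosen so that $\cR_a$ ends as any prescribed subspace of dimension $q-a$.
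\end{proposition}
\begin{proof}
Let $\cN$ be the prescribed left member, and put $h(i,j)=\dim(\cN\cap\cX(i,j))$. At each move, enlarge $\cX(i-1,j)$ by a vector of $\cN\cap\cX(i,j-1)$ if this is possible. This gives
\[
h(i,j)\ge\min\{h(i-1,j)+1,\ h(i,j-1)\}.
\]
Since $h(i,0)\ge i$ and $h(0,j)\ge0$, induction gives $h(i,j)\ge i$. Hence $\cX(a,q-a)=\cN$. Reflecting the line exchanges left and right, and exchanges apex $a$ with apex $q-a$. This gives the second statement.
\end{proof}

Now divide the line into $q$ blocks of sizes $c,\dots,c,c+r$, with $r\le c$. {\em Round} $\tau$ visits the cuts between blocks $j$ and $j+1$ for $j\equiv\tau\pmod 2$.

\begin{proposition}\label{prop:sort}
Let $\cT_0\subset\dots\subset\cT_n$ be a flag with $\dim\cT_k=k$. In $q+2$ rounds, the left members at the cuts can be taken to the corresponding members of this flag. Each visit replaces one member by a subspace of the same dimension between the members $\cA\subset\cB$ at the neighboring cuts. For every $k$, the new member contains or is contained in $\cA+(\cB\cap\cT_k)$. Right members can likewise be taken to any prescribed flag in $q+2$ rounds.
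\end{proposition}
\begin{proof}
Choose a basis $v_1,\dots,v_n$ adapted to both flags, with $\cT_k=\langle v_1,\dots,v_k\rangle$. The current flag distributes the indices among the blocks. At each visit, pool the indices of the two blocks and put the $c$ smallest on the left. The containment property is then immediate.

Fix $\nu$, and let $h_j(\tau)$ count the indices at most $\nu$ in the first $j$ blocks after round $\tau$. At a visited cut, $h_j(\tau)=\min\{h_{j+1}(\tau-1),\ h_{j-1}(\tau-1)+c\}$. We claim that
\[
h_j(\tau)\ge\min\Big\{\nu,\ jc,\ \frac{(j+\tau)c+\nu-n}{2}\Big\}
\]
whenever $\tau=0$, $j\in\{0,q\}$, or $j\equiv\tau\pmod2$. For $j\in\{0,q\}$ this is clear. For $\tau=0$, average the bounds $h_j\ge0$ and $h_j\ge\nu-(n-jc)$. The remaining cases follow from the recurrence. If $\tau\ge q+1$, then $\tau c\ge n$, and taking $\nu=jc$ shows that cut $j$ is correct. The same sorting of indices works for right members.
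\end{proof}

\subsection{Scheduling}

\begin{definition}
A {\em gadget} of half-width $c$ is a circuit on two adjacent blocks of size $c$, where the right block may have $r$ extra wires if it is the last one. It has {\em slack} $\sigma\ge0$ if each gate whose bond is at distance $d$ from the central bond lies in a layer in the interval $(2d,\ 4c-2d+\sigma]$.
\end{definition}

A diamond is a gadget of slack $0$.

\begin{proposition}\label{prop:schedule}
Suppose gadgets of half-width $c$ are placed at cuts visited in successive rounds, with slack at most $\sigma_\tau$ in round $\tau$. Then round $\tau+1$ may start $2c+\sigma_\tau+2$ layers after round $\tau$ starts. The total depth is at most $2c+\sum_\tau(2c+\sigma_\tau+2)$.
\end{proposition}
\begin{proof}
Suppose a gate of round $\tau$ at distance $d$ from its center shares a wire with a gate of round $\tau+1$. The second gate is at distance at least $c-d-1$ from its own center. Measured from the start of round $\tau$, it therefore comes after layer
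\[
(2c+\sigma_\tau+2)+2(c-d-1)=4c-2d+\sigma_\tau ,
\]
and so after the first gate. Round $\tau+2$ starts after round $\tau$ has ended.
\end{proof}

\section{Algorithms for Circuit Synthesis}\label{sec:alg}

The algorithm rests on three local operations:
\begin{enumerate}
\item A correction, which turns an approximate result into an exact one.
\item A mixing gadget, which prescribes a right member and puts the left member in general position.
\item A one-way gadget, which prescribes a left member and nearly preserves the right member.
\end{enumerate}
We describe these first. We then build the first pass from mixing gadgets on small blocks, and the second pass from one-way gadgets on large blocks.

\subsection{Low-Rank Corrections}

\begin{proposition}\label{prop:correct}
Suppose a gadget of half-width $c\in\{\kappa,w\}$ and slack $\sigma$ ends with its blocks spanning $\cE$ and $\cF$. Let $\cE'\oplus\cF'=\cE\oplus\cF$, with $\dim\cE'=c$, $\cE'\approx\cE$ and $\cF'\approx\cF$. Then the gadget extends to one of slack $\sigma+o(n)$ which ends with its blocks spanning $\cE'$ and $\cF'$. The extension changes each left member to a close one.
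\end{proposition}
\begin{proof}
Let $\Pi$ be the projection onto $\cE$ along $\cF$, let $\Pi'$ be the projection onto $\cE'$ along $\cF'$, and put $\Delta=\Pi'-\Pi$. Let $\rho=o(n)$ be a positive upper bound for the codimension of $(\cE\cap\cE')\oplus(\cF\cap\cF')$. Since $\Delta$ vanishes on this space, $\rank\Delta\le\rho$.

We apply Proposition~\ref{prop:rect} twice in the left block. First, make wires $1,\dots,c-\rho$ span a subspace $\cO$ of $\cE\cap\cE'$. Next, project $\Pi(\img\Delta)$ to $\cO$ along the span of the other $\rho$ wires of the block. Acting only on wires $1,\dots,c-\rho$, make the last $\rho$ of them span a space containing this projection. The outer $c-2\rho$ wires now hold vectors of $\cE'$, and the span of the inner $2\rho$ wires contains $\Pi(\img\Delta)$. Treat the right block symmetrically, with $\cF'$ and $I-\Pi$.

The span $\cC$ of the central $4\rho$ wires is invariant under $\Pi$ and contains $\img\Delta$. It is therefore invariant under $\Pi'$, so $\cC=(\cC\cap\cE')\oplus(\cC\cap\cF')$. The outer wires show that each summand has dimension at most $2\rho$, and hence exactly $2\rho$. Theorem~\ref{thm:kms} on the central wires finishes the job in depth $20\rho$.

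For the schedule, first increase $\sigma$ by $4r$ to accommodate any extra wires. In each of the four rectangles, a move on the $x$-th bond from the outer end lies within $2\rho$ layers of layer $2x$. The rectangle can therefore be delayed so that its gates at distance $d$ from the center lie in
\[
(4c-2d+\sigma+2,\ 4c-2d+\sigma+2+4\rho].
\]
They then follow all earlier gates on their wires, and the slack grows by $4\rho+2$. The central circuit adds at most $24\rho$ more. Each bond receives $O(\rho)$ gates, which proves the last statement.
\end{proof}

\subsection{The Mixing Gadget}

When we prescribe the right members, the left members are a by-product that we cannot afford to prescribe as well. Moves of type (b) at least keep them changing. We show that a vanishing fraction of random steps is then enough to put the central left member in general position.

\begin{proposition}\label{prop:mix}
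Consider a window of two small blocks with span $\cU$. Let $\cG\subset\cU$ have the dimension of the right block, and let $\cW_1,\dots,\cW_\ell\subset\cU$, where $\ell$ is bounded in terms of $p$. There is a gadget of slack $o(n)$ after which the right block spans $\cG$, and the left block spans a space $\cE$ with
\[
\dim(\cE\cap\cW_k)\le\max\{0,\ \dim\cW_k-\kappa\}+o(n)\qquad(1\le k\le\ell).
\]
\end{proposition}
\begin{proof}
Suppose first that the window has exactly $2\kappa$ wires.

{\em Construction.} Proposition~\ref{prop:rect} gives a diamond of moves of type (b) that produces $\cG$. Record the right members along the way. By Proposition~\ref{prop:move}(b), we can follow this record whatever happens to the left members.

Since $\kappa=s^2$, the moves split into $s\times s$ {\em cells}. Cell $(i,j)$ consists of the moves $(i',j')$ with $\lceil i'/s\rceil=i$ and $\lceil j'/s\rceil=j$. It is a diamond on $2s$ wires, and we run it in round $i+j-1$. Declare each round {\em random}, independently, with probability $\delta=s^{-1/2}$. In the other rounds we use moves of type (b).

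Consider a cell in a random round. Let $\cC_0$ be the span of its first $s$ wires on entry, and $\cC_1$ the span that the record prescribes for its last $s$ wires on exit. Choose a uniformly random common complement $\cC$ of $\cC_0$ and $\cC_1$ in the span of the cell. By Theorem~\ref{thm:kms}, depth $10s$ takes us to a frame which has the recorded right members and whose first $s$ wires span $\cC$.

For any fixed subspace $\cW'$ of the span of the cell, we claim that
\begin{equation}\label{eq:cell}
\Ex\big[\dim(\cC\cap\cW')-\max\{0,\dim\cW'-s\}\big]\le4 .
\end{equation}
The quantity in brackets is nonnegative. A uniform complement of $\cC_1$ alone is the graph of a uniform linear map, and contains a given nonzero vector with probability at most $2^{-s}$. Its intersection with $\cW'$ has expected cardinality at most $1+2^{\dim\cW'-s}$. By Jensen's inequality, the expectation in \eqref{eq:cell} is at most $1$ for such a complement. It meets $\cC_0$ trivially exactly when a uniform square matrix of size $s-\dim(\cC_0\cap\cC_1)$ is invertible. This has probability more than $1/4$, and conditioning on it proves \eqref{eq:cell}.

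{\em General position.} Fix $\cW=\cW_k$. For $0\le i,j\le s$ put $h(i,j)=\dim(\cW\cap\cX(is,js))$, and define
\[
a(i,j)=h(i,j)-h(i-1,j),\qquad b(i,j)=s-h(i,j-1)+h(i,j),
\]
wherever the indices make sense. Both lie in $[0,s]$. For each cell put
\begin{align*}
\gamma(i,j)&=h(i-1,j)+h(i,j-1)-h(i,j)-h(i-1,j-1)\\
&=a(i,j-1)-a(i,j)=b(i-1,j)-b(i,j).
\end{align*}
We have $\gamma(i,j)\ge0$. Indeed, for any subspaces $\cX$ and $\cX'$,
\[
\dim(\cW\cap\cX)+\dim(\cW\cap\cX')\le\dim(\cW\cap\cX\cap\cX')+\dim(\cW\cap(\cX+\cX')).
\]
In a random cell, apply this to the old and new central left members. In any other cell, apply it to the old and new left members of each move, which are distinct, and add the inequalities. Consequently $a$ is nonincreasing in $j$, and $b$ is nonincreasing in $i$. Telescoping in $j$ also gives $\sum_{i,j}\gamma(i,j)\le s^2$.

Let $\mu(i,j)=\min\{a(i,j),b(i,j)\}$. In a random cell, $\mu(i,j)$ is the quantity in \eqref{eq:cell}, where $\cW'$ is the image of $\cW\cap\cX(is,(j-1)s)$ modulo $\cX((i-1)s,js)$. On the other hand,
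\[
\mu(i,j)+\gamma(i,j)=\min\{a(i,j-1),\ b(i-1,j)\}
\]
is determined before the round of cell $(i,j)$. It is therefore independent of the indicator $\chi$ of the event that this round is random. Hence
\[
\delta\,\Ex[\mu]\le\delta\,\Ex[\mu+\gamma]=\Ex[\chi(\mu+\gamma)]\le4\delta+\Ex[\gamma].
\]
Summing over the cells gives $\sum_{i,j}\Ex[\mu(i,j)]\le5s^2/\delta$.

Finally, $h(s,s)=\dim(\cE\cap\cW)$, and
\[
\sum_i a(i,s)=h(s,s),\qquad \sum_j b(s,j)=\kappa-\dim\cW+h(s,s).
\]
The excess $\xi=h(s,s)-\max\{0,\dim\cW-\kappa\}$ is the smaller of these two sums. By monotonicity,
\[
\xi^2\le\sum_{i,j}a(i,s)\,b(s,j)\le s\sum_{i,j}\min\{a(i,s),b(s,j)\}\le s\sum_{i,j}\mu(i,j).
\]
Thus $\Ex[\xi^2]\le5s^{7/2}$. By Markov's inequality, with probability at least $1/2$ all $\ell$ excesses satisfy $\xi^2\le20\ell s^{7/2}$ and at most $8\sqrt s$ rounds are random. Fix such an outcome. Then every excess is $o(n)$.

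{\em Slack.} A cell is a gadget of half-width $s$. It has slack $0$ in an ordinary round. In a random round it has slack $10s$, if we delay its circuit by $2s$ layers. Schedule the cells by Proposition~\ref{prop:schedule}, and put $\Sigma=\sum_\tau(\sigma_\tau+2)=O(s^{3/2})$. Cell $(i,j)$ belongs to a round between $|i-j|+1$ and $2s-1-|i-j|$. The distances of its bonds from the central bond are within $s$ of $|i-j|s$. A gate at distance $d$ therefore lies in a layer in $(2d-2s,\ 4\kappa-2d+2s+\Sigma]$. Delaying everything by $2s$ gives slack $4s+\Sigma=o(n)$.

If the window has extra wires, apply the construction to its first $2\kappa$ wires. Replace $\cG$ by a close $\kappa$-dimensional subspace of their span, and intersect each $\cW_k$ with that span. Then choose a complement of $\cG$ close to the resulting left block, and apply Proposition~\ref{prop:correct}.
\end{proof}

\subsection{The One-Way Gadget}

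By Proposition~\ref{prop:move}(a), a diamond can preserve the central right member as long as every central left member is a complement of it. This is a condition on leading minors. We first show how to meet it exactly when it holds approximately.

\begin{proposition}\label{prop:minors}
Let $M$ be a $w\times w$ matrix such that $M_{i\kappa}$ has corank at most $\rho$ for $1\le i\le p$. There are a matrix $M'$ with $\rank(M-M')\le4p\rho$, and an invertible block diagonal matrix $D$ with $\kappa\times\kappa$ blocks, such that every leading submatrix of $M'D$ is invertible.
\end{proposition}
\begin{proof}
Factor $M=LQU$. Consider a row in the $i$-th block of $Q$ which has no pivot in the diagonal block. Either it is a zero row of $Q_{i\kappa}$, or its pivot lies in a zero column of $Q_{(i-1)\kappa}$. There are at most $2\rho$ such rows in each block. Delete all pivots outside the diagonal blocks, and complete each diagonal block to a permutation matrix. The result $Q'$ differs from $Q$ in at most $4p\rho$ entries. Put $M'=LQ'U$.

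Every $M'_{i\kappa}$ is invertible. Block elimination therefore gives $M'=L'D^{-1}U'$, where $L'$ and $U'$ are block lower and upper triangular with identity diagonal blocks. Passing $D$ through $U'$ preserves its shape:
\[
M'D=L'\,(D^{-1}U'D).
\]
Both factors are triangular with unit diagonal, so all leading minors equal $1$.
\end{proof}

\begin{proposition}\label{prop:oneway}
Consider a window of two large blocks spanning $\cE$ and $\cF$, with left members $\cL_k$ inside the window. Let $\cE'\oplus\cF'=\cE\oplus\cF$, with $\dim\cE'=w$, $\cE'\cap\cE\approx0$ and $\cF'\approx\cF$. Suppose that
\begin{equation}\label{eq:generic}
\big(\cL_{w-i\kappa}+(\cE'\cap\cL_{w+i\kappa})\big)\cap\cF\approx0\qquad(1\le i\le p).
\end{equation}
Then there is a gadget of slack $7\kappa+o(n)$ after which the blocks span $\cE'$ and $\cF'$. Its final left members satisfy
\begin{equation}\label{eq:after}
\cL'_{i\kappa}\approx\cE'\cap\cL_{w+i\kappa},\qquad \cL'_{w+i\kappa}\approx\cE'+\cL_{i\kappa}\qquad(0\le i\le p).
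\end{equation}
\end{proposition}
\begin{proof}
Number the wires of the window from $1$. Choose a complement $\cN\approx\cE'$ of $\cE$ in $\cL_{2w}$. It has a basis of the form
\[
v_i=e_{w+i}+\sum_{j=1}^w M[j,i]\,e_{w+1-j}\qquad(1\le i\le w).
\]
Put $\cX(i,j)=\langle e_1,\dots,e_{w-j},v_1,\dots,v_i\rangle=\cL_{w-j}+(\cN\cap\cL_{w+i})$. The intersection $\cX(i,i)\cap\cF$ is isomorphic to the kernel of $M_i$. By \eqref{eq:generic}, each $M_{i\kappa}$ has corank $o(n)$.

Apply Proposition~\ref{prop:minors}. Replacing $M$ by $M'$ changes $\cN$ to a close subspace. Next, change the frame $e_{w+1},\dots,e_{2w}$ by $D$, using Theorem~\ref{thm:kms} on each group of $\kappa$ wires. This preserves $\cF$ and every $\cL_{i\kappa}$, and replaces $M'$ by $M'D$. With the $v_i$ and $\cX(i,j)$ redefined accordingly, every $\cX(i,i)$ is a complement of $\cF$.

Now run a diamond of moves of type (a) on the first $2w$ wires, in which move $(i,j)$ produces $\cX(i,j)$. The moves on the central bond are those with $i=j$, and by Proposition~\ref{prop:move}(a) they preserve $\cF$. No other move affects $\cF$. The blocks end by spanning $\cN$ and $\cF$, and the final left members $\cX(i,w)$ and $\cX(w,j)$ satisfy \eqref{eq:after}. Proposition~\ref{prop:correct} takes the blocks to $\cE'$ and $\cF'$ and preserves \eqref{eq:after}.

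For the schedule, run the circuit for the $i$-th block of $D$ in the layers $(2i\kappa,\ 2i\kappa+5\kappa]$, and delay the diamond by $7\kappa$. Gates of the diamond that touch this block are at distance at least $(i-1)\kappa$ from the center, so they come later. The slack before the correction is $7\kappa$.
\end{proof}

\subsection{The First Pass}

For $0\le i\le K$, write
\[
\cT^i=\langle t_1,\dots,t_{m_i}\rangle,\qquad \cZ^i=\langle t_{m_i+1},\dots,t_n\rangle,\qquad \cJ^i=\cL_{m_i}.
\]
Thus $\cT$ and $\cZ$ are the two flags of the target at the small cuts, and $\cJ$ is the current left flag. The first pass takes the right flag to $\cZ$, after which the remaining change of frame is block triangular. It also has to put $\cJ$ in general position with respect to $\cT$ and $\cZ$. This involves several members of $\cJ$ at once, whereas a mixing gadget acts on one. We bridge the difference with a family of conditions that is closed under a recurrence.

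\begin{definition}
A {\em test} $\theta$ consists of indices $k$, $i_1<\dots<i_q$ and $j_1\ge\dots\ge j_q$ in $\{0,\dots,K\}$. Its value on $\cJ$ is
\[
\theta(\cJ)=\dim\Big\{(x_1,\dots,x_q)\ :\ x_u\in\cJ^{i_u}\cap\cT^{j_u}\text{ for all }u,\quad \sum_u x_u\in\cZ^k\Big\}.
\]
\end{definition}

The number of tests depends only on $p$. Since $\cZ^0=\cV$, each $\dim(\cJ^i\cap\cT^j)$ is the value of a test.

Suppose $\theta$ involves an index $i_u=i$ with $0<i<K$. Let $\theta^-$ and $\theta^+$ be defined by the same formula, with $i_u$ replaced by $i-1$ and by $i+1$. Projecting the solution space of $\theta^+$ to $x_u$ modulo $\cJ^{i-1}$ gives a subspace $\cW_\theta\subset\cJ^{i+1}/\cJ^{i-1}$. It does not depend on $\cJ^i$, and
\begin{equation}\label{eq:test}
\dim\cW_\theta=\theta^+(\cJ)-\theta^-(\cJ),\qquad
\theta(\cJ)=\theta^-(\cJ)+\dim\big(\cW_\theta\cap(\cJ^i/\cJ^{i-1})\big).
\end{equation}

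\begin{algorithm}[htb]
\caption{First pass}\label{alg:first}
\begin{algorithmic}[1]
\STATE Use Proposition~\ref{prop:sort} to plan $K+2$ rounds that take the right members at the small cuts to $\cZ$.
\FOR{each visit of this plan, in order, to a cut $m_i$}
\STATE Let $\cG$ be the planned right member, intersected with the span of the window.
\STATE Compute $\cW_\theta$ for every test $\theta$ that involves $\cJ^i$.
\STATE Apply Proposition~\ref{prop:mix} to $\cG$ and these subspaces.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The gadgets of a round are chosen one after another, but they act on disjoint wires and run in parallel.

\begin{proposition}\label{prop:compare}
Let $\cJ_*$ be any flag with $\dim\cJ_*^i=m_i$. At the end of Algorithm~\ref{alg:first}, $\theta(\cJ)\le\theta(\cJ_*)+o(n)$ for every test $\theta$.
\end{proposition}
\begin{proof}
We first observe that $\theta^-$ and $\theta^+$ are each a test or a sum of two tests, none of which involves $\cJ^i$. Only the case in which two consecutive indices $i_v=i_{v+1}$ have become equal needs an argument. There $\cJ^{i_v}\cap\cT^{j_{v+1}}\subset\cJ^{i_v}\cap\cT^{j_v}$, so we may use $x_v+x_{v+1}$ as a variable in place of $x_v$. The variable $x_{v+1}$ then drops out of the constraint. The value is $\dim(\cJ^{i_v}\cap\cT^{j_{v+1}})$ plus the value of the test with position $v+1$ deleted.

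By Proposition~\ref{prop:sort}, the same sequence of visits can take the initial left flag to $\cJ_*$. Let $\cJ_\circ$ be the flag evolving in this way. We show that $\theta(\cJ)\le\theta(\cJ_\circ)+o(n)$ for all tests after each visit. The two flags agree at the start.

Consider a visit to $m_i$, and put $c=m_{i+1}-m_i$. Only tests that involve the index $i$ can change. For such a test, \eqref{eq:test} and Proposition~\ref{prop:mix} give
\[
\theta(\cJ)\le\max\{\theta^-(\cJ),\ \theta^+(\cJ)-c\}+o(n)
\]
after the visit. Whatever the new member of $\cJ_\circ$ is, it has codimension $c$ in $\cJ_\circ^{i+1}$, so \eqref{eq:test} gives
\[
\theta(\cJ_\circ)\ge\max\{\theta^-(\cJ_\circ),\ \theta^+(\cJ_\circ)-c\}.
\]
By the first paragraph and the induction hypothesis, $\theta^\pm(\cJ)\le\theta^\pm(\cJ_\circ)+o(n)$. This completes the step. The number of visits depends only on $p$, so the total error is $o(n)$.
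\end{proof}

It remains to exhibit one good flag $\cJ_*$. For the flag $\cJ$ at the end of the first pass, and for $S\subset\{1,\dots,K\}$, define
\[
\cY_i=\cJ^i\cap\cT^{K+1-i},\qquad \cX_S=\sum_{i\in S}\cY_i .
\]

\begin{proposition}\label{prop:position}
For all sets $S,S'$ and all $i$,
\begin{gather*}
\dim\cX_S=|S|\kappa+o(n),\qquad \cX_S\cap\cZ^{|S|}\approx0,\qquad \cX_S\cap\cX_{S'}\approx\cX_{S\cap S'},\\
\cJ^i\approx\cX_{\{1,\dots,i\}},\qquad \cT^i\approx\cX_{\{K+1-i,\dots,K\}}.
\end{gather*}
\end{proposition}
\begin{proof}
Let $z_l$ be $t_l$ plus an independent uniform element of $\langle t_1,\dots,t_{l-1}\rangle$. Put $\cJ_*^i=\langle z_l: l>n-m_i\rangle$. Then $\cJ_*^i\cap\cT^{K+1-i}$ is spanned by the $z_l$ with $n-m_i<l\le m_{K+1-i}$. These index intervals are disjoint, and each has at most $\kappa$ elements.

Let $\theta_S$ be the test with $k=|S|$ and with pairs $(i_u,j_u)=(i,K+1-i)$ for $i\in S$. Then $\theta_S(\cJ_*)$ is the number of independent linear relations modulo $\cZ^{|S|}$ among the $z_l$ in the intervals belonging to $S$. There are at most $m_{|S|}$ of these vectors. Reveal them in increasing order of $l$. The $u$-th one has $l\ge u$, so its first $u-1$ coordinates in the basis $t$ are uniform, and these survive modulo $\cZ^{|S|}$. If $d$ relations have appeared so far, the earlier vectors span $u-1-d$ dimensions. A new relation then appears with probability at most $2^{-d}$. Hence $\theta_S(\cJ_*)>d$ with probability at most $n2^{-d}$. A union bound over $S$ gives a choice of $\cJ_*$ with $\theta_S(\cJ_*)=O(\log n)$ for every $S$.

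Proposition~\ref{prop:compare} now shows that $\dim\cY_i\le\kappa+o(n)$, and that the summation map $\bigoplus_{i\in S}\cY_i\to\cV/\cZ^{|S|}$ has a kernel of dimension $o(n)$. Also $\dim\cY_i\ge m_i+m_{K+1-i}-n\ge\kappa-r$. This proves the first two statements. In each of the other three, the right side is contained in the left side, and the first statement shows that their dimensions differ by $o(n)$.
\end{proof}

\subsection{The Second Pass}

The second pass takes the left flag to $\cT$ at the large cuts. Its corrections may disturb the right flag, so we maintain a weaker invariant that restores the right flag exactly at the end. If $\cB_1,\dots,\cB_p$ are the spans of the large blocks, we require
\begin{equation}\label{eq:adapted}
\cZ^{kp}=\bigoplus_{j=1}^p(\cZ^{kp}\cap\cB_j)\qquad(0\le k\le p).
\end{equation}
This holds after the first pass, when each $\cZ^{kp}$ is a right member.

\begin{algorithm}[htb]
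\caption{Second pass}\label{alg:second}
\begin{algorithmic}[1]
\STATE Use Proposition~\ref{prop:sort} to plan $p+2$ rounds that take the left members at the large cuts to the flag $\cT_k=\langle t_1,\dots,t_k\rangle$.
\FOR{each visit of this plan, in order, with window span $\cU$}
\STATE Let $\cE'$ be the planned left member, intersected with $\cU$.
\STATE Choose a basis of $\cU$ adapted to $\cE'$ and to the flag $(\cZ^{kp}\cap\cU)_k$. Let $\cF'$ be the span of the basis vectors outside $\cE'$.
\STATE Make the two blocks span $\cE'$ and $\cF'$. Use Proposition~\ref{prop:oneway} in the first $p$ rounds, and Theorem~\ref{thm:kms} in the last two.
\ENDFOR
\STATE Use Theorem~\ref{thm:kms} on each large block to reach the frame $(t_1,\dots,t_n)$.
\end{algorithmic}
\end{algorithm}

The choice of $\cF'$ preserves \eqref{eq:adapted}.

\begin{proposition}\label{prop:second}
The hypotheses of Proposition~\ref{prop:oneway} hold at every visit in the first $p$ rounds of Algorithm~\ref{alg:second}.
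\end{proposition}
\begin{proof}
Write $1,\dots,K$ in a row, divided into $p$ consecutive groups of $p$ entries, one for each large block. At each visit, exchange the two groups in the window, keeping the order inside each group. In $p$ rounds of odd-even transposition, every two groups are exchanged exactly once \cite[\S5.3.4]{Knuth}. So at each visit, all entries of the left group are smaller than all entries of the right group.

We maintain the invariant that $\cL_{m_i}\approx\cX_S$, where $S$ consists of the first $i$ entries of the row. It holds initially by Proposition~\ref{prop:position}, which we use freely below.

Consider a visit to the cut after wire $m$. Let $S_0$ be the set of entries to the left of the window, and let $S'$ and $S''$ be the two groups in it. A subscript $i$ on a group denotes its first $i$ entries. The left members at the ends of the window are $\cA\approx\cX_{S_0}$ and $\cB\approx\cX_{S_0\cup S'\cup S''}$. Taking $j=K+1-\min S''$, we have
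\[
\cA+(\cB\cap\cT^j)\approx\cX_{S_0\cup S''}.
\]
This space has dimension $m+o(n)$. By Proposition~\ref{prop:sort} it is nested with the planned member $\cL'_m$, so $\cL'_m\approx\cX_{S_0\cup S''}$. Since $\cL_m\approx\cX_{S_0\cup S'}$, we get $\cL'_m\cap\cL_m\approx\cA$. In other words, $\cE'\cap\cE\approx0$.

Let $\cZ^*=\langle t_{m+1},\dots,t_n\rangle$. By \eqref{eq:adapted}, $\cZ^*=(\cZ^*\cap\cL_m)\oplus(\cZ^*\cap\cR_m)$. The first summand is close to zero, so $\cR_m\approx\cZ^*$. The same argument applies to the right member $\cR'_m$ determined by $\cF'$. Intersecting with $\cU$ gives $\cF'\approx\cF$.

To check \eqref{eq:generic}, note that
\[
\cL_{m-i\kappa}+(\cL'_m\cap\cL_{m+i\kappa})\approx\cX_{S_0\cup S'_{p-i}\cup S''_i}.
\]
The index set on the right has $m/\kappa$ elements. The intersection of this space with $\cZ^*$ is therefore close to zero, and so is its intersection with $\cF\subset\cR_m$.

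Proposition~\ref{prop:oneway} thus applies. By \eqref{eq:after}, the new left members at the small cuts in the window are close to $\cX_{S_0\cup S''_i}$ and $\cX_{S_0\cup S''\cup S'_i}$. This is the invariant for the row with the two groups exchanged.
\end{proof}

\subsection{Correctness and Depth}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and all sufficiently large $n$, every matrix in $\mathrm{GL}_n(\FF_2)$ is computed by a circuit of nearest-neighbor CNOT gates on a line of $n$ wires with depth at most $(4+\varepsilon)n$.
\end{theorem}
\begin{proof}
Run Algorithms~\ref{alg:first} and~\ref{alg:second}. After the loop of the second pass, the left member at each large cut $m_{kp}$ is exactly $\cT^{kp}$, which meets $\cZ^{kp}$ trivially. By \eqref{eq:adapted}, the right member there is exactly $\cZ^{kp}$. Each large block therefore has the same span as the corresponding target vectors. The last line of Algorithm~\ref{alg:second} is then possible, and the circuit computes $A$.

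By Proposition~\ref{prop:schedule}, the first pass has depth at most
\[
2\kappa+(K+2)(2\kappa+o(n))\le2n+6\kappa+o(n).
\]
The first $p$ rounds of the second pass have depth at most
\[
2w+p(2w+7\kappa+o(n))\le2n+9w+o(n).
\]
Its last two rounds cost $10w+o(n)$ each, and its last line costs $5w+o(n)$. Since $\kappa\le w\le n/p$, the total is at most $4n+40n/p+o(n)$. Choose $p>40/\varepsilon$.
\end{proof}

\section{Applications}\label{sec:app}

The proof is constructive.

\begin{corollary}
For fixed $\varepsilon>0$, the circuit of Theorem~\ref{thm:main} can be found by a randomized algorithm that is always correct and runs in expected polynomial time.
\end{corollary}
\begin{proof}
The only random step is in Proposition~\ref{prop:mix}. Its common complements can be sampled by rejection. A trial succeeds with probability at least $1/2$, and success can be checked by computing ranks. All other steps use Theorem~\ref{thm:kms} or linear algebra on matrices of size $O(n)$. The flag $\cJ_*$ is needed only in the analysis.
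\end{proof}

The bound also passes to any architecture in which a line can be drawn through all the wires.

\begin{corollary}
If the graph of permitted interactions among $n$ wires has a Hamiltonian path, then every matrix in $\mathrm{GL}_n(\FF_2)$ has a CNOT circuit of depth $(4+o(1))n$ on that graph.
\end{corollary}
\begin{proof}
Number the wires along the path and apply Theorem~\ref{thm:main}.
\end{proof}

We have not implemented the construction. Its lower-order terms are large, and we make no claim that it improves on \cite{KMS} at the sizes of present devices.

\section{Conclusion \& Future Directions}

We have shown that the worst-case depth of linear reversible circuits on a line is at most $(4+o(1))n$. With the lower bound of \cite{KMS}, this places the leading constant between $2$ and $4$, and its value remains open. Each of our passes spends two layers on every move, although many moves need only one gate. The first pass also uses its freedom in the left flag only to reach general position. A better bound might come from making that freedom carry part of the target matrix.

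It would also be useful to obtain the constant $4$ with a small additive term. Finally, the known constructions for Clifford operations \cite{MY,Shallow} insert phase gates into a CNOT network whose wires pass through suitable linear forms. We have not shown that our network has this property, and we leave the corresponding bound for Clifford operations open.

\begin{thebibliography}{99}
\bibitem{BS} G.~Baudet and D.~Stevenson. Optimal sorting algorithms for parallel computers. \emph{IEEE Trans. Comput.} C-27 (1978), 84--87.
\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky. Parametrizations of canonical bases and totally positive matrices. \emph{Adv. Math.} 122 (1996), 49--149.
\bibitem{CDN} G.~Carlsson, A.~Dwaraknath and B.~J. Nelson. Persistent and zigzag homology: a matrix factorization viewpoint. arXiv:1911.10693, 2019.
\bibitem{GP} M.~Gasca and J.~M. Pe\~na. Total positivity and Neville elimination. \emph{Linear Algebra Appl.} 165 (1992), 25--44.
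\bibitem{GM} T.~Goubault de Brugi\`ere and S.~Martiel. Shallower CNOT circuits on realistic quantum hardware. arXiv preprint, 2023.
\bibitem{Knuth} D.~E. Knuth. \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}, 2nd ed. Addison-Wesley, 1998.
\bibitem{KMS} S.~A. Kutin, D.~P. Moulton and L.~M. Smithline. Computation at a distance. \emph{Chicago J. Theoret. Comput. Sci.}, 2007. arXiv:quant-ph/0701194.
\bibitem{MR} R.~J. Marsh and K.~Rietsch. Parametrizations of flag varieties. \emph{Represent. Theory} 8 (2004), 212--242.
\bibitem{MY} D.~Maslov and W.~Yang. CNOT circuits need little help to implement arbitrary Hadamard-free Clifford transformations they generate. \emph{npj Quantum Inf.} 9 (2023).
\bibitem{Shallow} Shallow Cliffords and stabilizer states on the line. arXiv:2612.39560, 2026.
\end{thebibliography}

\end{document}
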